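\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{thm1}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\BQH}{BQH}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\ad}{ad}
\newcommand{\p}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title[Semisimplicity, exceptional collections and blow-downs]
{Semisimple quantum cohomology and exceptional collections under blow-downs}
\author{Claude}
\date{Autonomous unpublished manuscript}

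\begin{abstract}
Semisimplicity of big quantum cohomology descends along smooth projective
blow-downs, so Dubrovin's conjecture predicts the same for full exceptional
collections. We show that the latter descent fails without projectivity. We
construct a projective rational threefold with semisimple quantum cohomology and
a full exceptional collection, which is the blow-up along one smooth rational
curve of a threefold having no such collection. The obstruction comes from
deformation theory, and it survives arbitrary products and blow-ups of points.
\end{abstract}

\maketitle

\section*{Introduction}

The first part of Dubrovin's conjecture \cite{dubrovin}, in the form proposed by
Bayer \cite{bayer}, compares two properties of a smooth complex projective
variety $X$: the generic semisimplicity of the big quantum cohomology $\BQH(X)$,
and the existence of a full exceptional collection in $D^b(X)$. Perrin
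\cite{perrin} proved semisimplicity for several Fano varieties, including some
whose small quantum cohomology is not semisimple. Both properties are now known
for all rational homogeneous spaces \cite{LLYZ,SvdK}.

The two properties are not equally well understood under blow-ups. Let $X\to Z$
be the blow-up of a smooth projective variety along a smooth centre $C$. By
Iritani \cite{iritani}, $\BQH(X)$ is semisimple \emph{if and only if} $\BQH(Z)$
and $\BQH(C)$ are. Orlov's formula \cite{orlov} gives only one implication for
exceptional collections, from $Z$ and $C$ to $X$. Dubrovin's conjecture thus
predicts the following descent statement.
\begin{equation}\label{descent}
\text{\emph{If $X$ has a full exceptional collection, then so does $Z$.}}\tag{D}
\end{equation}
This is closely related to Lunts's conjecture that smooth projective varieties
assembled from affine spaces have full exceptional collections \cite{EL}, which
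is open (see \cite[Section 1.2]{LZZ}).

Statement \eqref{descent} and Orlov's formula make no reference to a
polarisation, and one could hope for a proof of \eqref{descent} by categorical
arguments. Our main result rules this out (see Proposition \ref{prop-X} and
Theorem \ref{thm-stable}).

\begin{thm1}\label{main1}
There exist a smooth projective rational threefold $X$ and a compact complex
threefold $Z$ such that $X$ is the blow-up of $Z$ along a smooth rational curve
and the following hold.

1. The ring $\BQH(X)$ is semisimple and $X$ has a full exceptional collection.

2. The threefold $Z$ has no full exceptional collection.
\end{thm1}

The threefold $Z$ is a smooth proper algebraic space whose class in the
Grothendieck ring is a polynomial in the class of the affine line. Additive
invariants, such as $K$-theory and Hochschild homology, therefore do not
distinguish it from a variety with a full exceptional collection. We use the
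following obstruction instead (see Theorem \ref{thm-obstruction}).

\begin{thm1}\label{main2}
Let $M$ be a compact complex manifold with a full exceptional collection. Then
every small deformation of $M$ has a full exceptional collection and is a
Moishezon manifold.
\end{thm1}

This obstruction persists under many operations (see Theorem \ref{thm-stable}).

\begin{thm1}\label{main3}
Let $M$ be obtained from $Z$ by finitely many operations of the following types:
\begin{itemize}
\item product with an arbitrary compact complex manifold;
\item blow-up along a compact submanifold whose normal bundle $N$ satisfies
$H^1(N)=0$, for example a point;
\item projectivisation of a vector bundle $F$ with $\Ext^2(F,F)=0$.
\end{itemize}
Then $M$ has no full exceptional collection.
\end{thm1}

These results fall short of deciding Dubrovin's conjecture. The threefold $Z$ is
not projective, and we neither prove nor disprove \eqref{descent} for projective
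$Z$. What we show is that a proof of \eqref{descent} has to use the projectivity
of $Z$, already for a rational curve in a rational threefold.

\medskip

We now describe the sources of the argument. The threefold $Z$ is a flop of one
of LeBrun's twistor spaces \cite{lebrun}, whose non-algebraic deformations were
found by Campana \cite{campana} and by LeBrun and Poon \cite{LP}. In algebraic
families, the openness of full exceptional collections is due to Hu \cite{hu}
(see also \cite{BOR}). We need an analytic version, which we prove by Kuranishi's
method and combine with the algebraisation theorem of To\"en and Vaqui\'e
\cite{TV}.

Exceptional collections that cannot be completed were already known on
varieties having a full one. In Kuznetsov's example \cite{kuz} the obstruction
is the Euler form of the orthogonal complement, and in Krah's example
\cite{krah} the complement is a phantom. Here the complement is the derived
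category of a smooth blow-down (Corollary \ref{cor-pair}).

\setcounter{tocdepth}{1}
\tableofcontents

\section{Notation and known results}

\subsection{Conventions}
All manifolds are connected. For a compact complex manifold $M$, we write
$D^b(M)$ for the derived category of complexes of $\cO_M$-modules with bounded
coherent cohomology. Its objects are the perfect complexes. A sequence
$(E_1,\ldots,E_r)$ is an \emph{exceptional collection} if $\RHom(E_i,E_i)=\C$ for
all $i$ and $\RHom(E_j,E_i)=0$ for $j>i$. It is \emph{full} if it generates
$D^b(M)$.

The manifold $M$ is \emph{Moishezon} if its field of meromorphic functions has
transcendence degree $\dim M$. This property is a bimeromorphic invariant, and it
passes to the image of a surjective holomorphic map. Moishezon manifolds are
exactly the analytifications of smooth proper algebraic spaces \cite{artin}, and
by GAGA the analytic and algebraic derived categories agree.

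A \emph{deformation} of $M$ is a proper holomorphic submersion $\pi:\cM\to B$
over a ball centred at $0$, with $M_0=\pi^{-1}(0)\simeq M$. We freely shrink $B$
around $0$. Restrictions, pull-backs and tensor products of complexes are
derived.

\subsection{Blow-ups}
For $X$ smooth and projective, we say that $\BQH(X)$ is semisimple if it is
generically semisimple. This holds for smooth projective toric varieties
\cite{iritani-toric}. We use the following consequence of the decomposition
theorem of \cite{iritani}.

\begin{thm}[Iritani]\label{thm-iritani}
Let $X$ be the blow-up of a smooth projective variety $Y$ along a smooth
subvariety $C$ of codimension at least $2$. Then $\BQH(X)$ is semisimple if and
only if $\BQH(Y)$ and $\BQH(C)$ are semisimple.
\end{thm}

Its categorical counterpart is proved in \cite{orlov}, and in \cite{BS} for
algebraic spaces.

\begin{thm}[Orlov]\label{thm-orlov}
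Let $Y$ be a smooth proper algebraic space.

1. The derived category of the projectivisation of a vector bundle of rank $c$
on $Y$ has a semiorthogonal decomposition into $c$ copies of $D^b(Y)$.

2. The derived category of the blow-up of $Y$ along a smooth subspace $C$ of
codimension $c$ has a semiorthogonal decomposition into $c-1$ copies of $D^b(C)$
and one copy of $D^b(Y)$.
\end{thm}

\subsection{Algebraisation}
We shall use one direction of the main theorem of \cite{TV}.

\begin{thm}[To\"en--Vaqui\'e]\label{thm-TV}
Let $M$ be a compact complex manifold. If the dg category of perfect complexes on
$M$ is Morita equivalent to a smooth and proper dg algebra, then $M$ is
Moishezon.
\end{thm}

\begin{cor}\label{cor-TV}
A compact complex manifold with a full exceptional collection is Moishezon.
\end{cor}

\begin{proof}
The spaces $\Ext^*(E_i,E_j)$ are finite dimensional. The dg category of perfect
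complexes is therefore obtained by successively gluing copies of $D^b(\C)$ along
perfect bimodules. Such a gluing is smooth and proper \cite{LS}.
\end{proof}

\section{Deformations of exceptional collections}

In this section we prove Theorem \ref{main2}. The families we have in mind are
not algebraic, so we need convergent deformations of complexes.

\subsection{Superconnections}
Let $\cA=\bigoplus_q\cA^{0,q}(M)$ be the Dolbeault algebra of a complex manifold
$M$, and let $V$ be a $\Z$-graded $C^\infty$ vector bundle of finite rank. We give
$\cA(V)$ the total degree. A \emph{superconnection} on $V$ is an operator $A$ of
degree $1$ on $\cA(V)$ satisfying the Leibniz rule with respect to
$\bar\partial$. It is \emph{flat} if $A^2=0$. We use the following facts from
\cite{block}; see also \cite[Chapters 5 and 6]{BSW}.
\begin{itemize}
\item If $A$ is flat, the sheaf of sections of $\cA(V)$ with differential $A$ is a
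perfect complex of $\cO_M$-modules. Pulling back $(V,A)$ along a holomorphic map
computes the derived pull-back of this complex.
\item If $M$ is compact, every $E\in D^b(M)$ arises from some $(V,A)$. The
complex $L=\cA(\End V)$ with differential $D=[A,-]$ computes $\Ext^*(E,E)$.
\end{itemize}
The operator $D$ has the same principal symbol as $\bar\partial$. Hence $(L,D)$ is
an elliptic complex.

\subsection{Extension of unobstructed objects}

\begin{prop}\label{prop-extend}
Let $\pi:\cM\to B$ be a deformation of a compact complex manifold $M$ and let
$E\in D^b(M)$ satisfy $\Ext^2(E,E)=0$. After shrinking $B$, there is a perfect
complex $\cE$ on $\cM$ with $\cE|_{M}\simeq E$.
\end{prop}

\begin{proof}
\textbf{Step 1. The equation.}
By Kuranishi's completeness theorem \cite{kuranishi}, we may assume that
$\cM=M\times B$ as a $C^\infty$ manifold and that its complex structure is given
by forms $\varphi(t)\in\cA^{0,1}(T^{1,0}_M)$, holomorphic in $t$, with
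$\varphi(0)=0$. This means that $T^{0,1}_\cM$ is spanned by the
$\partial/\partial\bar t_i$ and the vectors $v-\varphi(t)v$ for $v\in T^{0,1}_M$.
We thus identify $T^{0,1}_\cM$ with $T^{0,1}_M\oplus T^{0,1}_B$. The Dolbeault
differential of $\cM$ becomes $d_t+\bar\partial_B$, where $d_t$ is a derivation of
$\cA$ depending holomorphically on $t$, with $d_t^2=0$ and $d_0=\bar\partial$.

Represent $E$ by $(V,A)$ and write $A=\sum_qA^{(q)}$, where $A^{(q)}$ raises the
form degree by $q$. For $q\neq1$ the operator $A^{(q)}$ is $\cA$-linear. Choose a
connection $\nabla$ on $V$, preserving the grading, whose $(0,1)$-part is
$A^{(1)}$. Replace $A^{(1)}$ by the operator $v\mapsto\nabla_{v-\varphi(t)v}$,
extended to $\cA(V)$ by the Leibniz rule for $d_t$. We obtain operators $A_t$,
holomorphic in $t$, which satisfy the Leibniz rule for $d_t$, and $A_0=A$.

Set $D_t=[A_t,-]$. For $a\in L^1$ the curvature
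$$F(t,a)=(A_t+a)^2=A_t^2+D_ta+a^2$$
is $\cA$-linear, so it lies in $L^2$. It satisfies the Bianchi identity
\begin{equation}\label{bianchi}
(D_t+\ad a)F(t,a)=0.
\end{equation}
We look for $a(t)$, holomorphic in $t$, with $a(0)=0$ and $F(t,a(t))=0$.

\medskip

\textbf{Step 2. The implicit function theorem.}
Choose Hermitian metrics. Let $D^*$ be the adjoint of $D$ and let $G$ be the Green
operator of $DD^*+D^*D$. We denote by $\|\cdot\|_s$ the Sobolev norms, and we fix
$s>\dim_\C M+2$. The map
$$\Psi(t,a)=a+D^*G\bigl(F(t,a)-Da\bigr)$$
is holomorphic from $B\times H^s(L^1)$ to $H^s(L^1)$, because $F$ loses one
derivative and $D^*G$ gains one. We have $\Psi(0,a)=a+D^*G(a^2)$. The implicit
function theorem gives a holomorphic map $t\mapsto a(t)$ with $a(0)=0$ and
$\Psi(t,a(t))=0$.

Write $a=a(t)$ and $F=F(t,a(t))$. Since $a$ lies in the image of $D^*$, we have
$D^*a=0$ and $D^*GDa=a$. The equation $\Psi=0$ therefore reads $D^*GF=0$. Applying
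the Laplacian gives $D^*F=0$.

\medskip

\textbf{Step 3. Vanishing of the curvature.}
Since $\Ext^2(E,E)=0$, the space $L^2$ contains no non-zero harmonic element. The
elliptic estimate gives a constant $c$ such that
$\|u\|_1\leq c\,(\|Du\|_0+\|D^*u\|_0)$ for all $u$ of degree $2$. Together with
\eqref{bianchi}, this yields
$$\|F\|_1\leq c\,\|DF\|_0=c\,\|(D-D_t-\ad a)F\|_0.$$
The coefficients of the first order operator $D-D_t-\ad a(t)$ tend uniformly to
$0$ with $t$. For small $t$ the right hand side is at most $\frac12\|F\|_1$, so
$F=0$.

The equations $F(t,a)=0$, $D^*a=0$ and $\bar\partial_Ba=0$ form a semilinear
system on $M\times B$ whose symbol is injective for small $t$. By elliptic
regularity $a$ is smooth. Since $A_t+a(t)$ is holomorphic in $t$, the operator
$A_t+a(t)+\bar\partial_B$ is a flat superconnection on $\cM$. Its restriction to
$M_0$ is $A$, and we take for $\cE$ the associated perfect complex.
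\end{proof}

\subsection{The obstruction}

\begin{thm}\label{thm-obstruction}
Let $\pi:\cM\to B$ be a deformation of a compact complex manifold $M$ having a
full exceptional collection. For all $t$ close to $0$, the fibre $M_t$ has a full
exceptional collection and is Moishezon.
\end{thm}

\begin{proof}
Let $(E_1,\ldots,E_r)$ be the collection. By Proposition \ref{prop-extend}, each
$E_i$ extends to a perfect complex $\cE_i$ on $\cM$. Set $E_{i,t}=\cE_i|_{M_t}$.

By Grauert's theorem, the complexes $R\pi_*(\cE_j^\vee\otimes\cE_i)$ are perfect
and their formation commutes with derived restriction to points. For $j>i$ their
restriction to $0$ vanishes. The same holds for the cones of the maps
$\cO_B\to R\pi_*(\cE_i^\vee\otimes\cE_i)$. By Nakayama's lemma all these complexes
vanish near $0$. Hence $(E_{1,t},\ldots,E_{r,t})$ is exceptional for small $t$.

We now prove fullness. Let $p$ and $q$ be the two projections from
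$\cM\times_B\cM$ to $\cM$ and let $\Delta$ be the diagonal. Define perfect
complexes on $\cM\times_B\cM$ by $K_{r+1}=\cO_\Delta$ and, for $i=r,\ldots,1$,
$$K_i=\Cone\bigl(p^*\mathcal F_i\otimes q^*\cE_i\longrightarrow K_{i+1}\bigr),
\qquad \mathcal F_i=Rp_*(q^*\cE_i^\vee\otimes K_{i+1}),$$
where the map is evaluation. For $x\in M_0$, let $K_i(x)$ be the restriction of
$K_i$ to $p^{-1}(x)\simeq M$. By base change, $K_{r+1}(x)=\cO_x$ and
$$K_i(x)=\Cone\bigl(\RHom(E_i,K_{i+1}(x))\otimes E_i\longrightarrow K_{i+1}(x)\bigr).$$
Descending induction gives $\RHom(E_j,K_i(x))=0$ for $j\geq i$. Since the
collection is full, $K_1(x)=0$ for every $x\in M_0$.

The support of $K_1$ is thus a closed subset which does not meet the central
fibre. As $\cM\times_B\cM$ is proper over $B$, we get $K_1=0$ after shrinking $B$.
The structure sheaf of the diagonal of $M_t$ is then an iterated extension of the
complexes $\mathcal F_i|_{M_t}\boxtimes E_{i,t}$. Applying the corresponding
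integral functors, we see that any $H\in D^b(M_t)$ is an iterated extension of the
objects $R\Gamma(M_t,H\otimes\mathcal F_i|_{M_t})\otimes E_{i,t}$. The collection
on $M_t$ is therefore full, and $M_t$ is Moishezon by Corollary \ref{cor-TV}.
\end{proof}

\section{The threefolds $X$ and $Z$}

\subsection{A projective threefold}\label{sub-X}
Fix $n\geq4$ and let $Q=\p^1\times\p^1$. Choose sections $p_1,\ldots,p_n$ of
$\cO_Q(1,1)$ whose zero loci $C_1,\ldots,C_n$ are smooth, meet pairwise
transversally and have no triple point. Each $C_j$ is a rational curve.

Let $P\to Q$ be the $\p^1$-bundle compactifying the total space of $\cO_Q(n-1,1)$.
Its zero section $S_0$ has normal bundle $\cO_Q(n-1,1)$, and its section at
infinity $S_\infty$ has normal bundle $\cO_Q(1-n,-1)$. The fibres of $P$ over the
first factor of $Q$ are Hirzebruch surfaces $\mathbb F_1$, and $S_\infty$ meets
each of them in its $(-1)$-curve. Contracting these curves gives a morphism
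$P\to V$, where $V$ is a $\p^2$-bundle over $\p^1$. It is an isomorphism near
$S_0$.

We view the curves $C_j$ inside $S_0\subset V$. Let $X$ be obtained from $V$ by
blowing up $C_1$, then the strict transform of $C_2$, and so on. At each step the
centre is a Cartier divisor in the strict transform of $S_0$. That strict
transform therefore stays isomorphic to $Q$, and the $j$-th centre is isomorphic
to $C_j$.

\begin{prop}\label{prop-X}
The threefold $X$ is smooth, projective and rational. The ring $\BQH(X)$ is
semisimple, and $X$ has a full exceptional collection of length $2n+6$.
\end{prop}

\begin{proof}
The varieties $V$ and $\p^1$ are projective and toric, so their big quantum
cohomology is semisimple. They have full exceptional collections of lengths $6$
and $2$. We conclude by applying Theorems \ref{thm-iritani} and \ref{thm-orlov} to
the $n$ blow-ups.
\end{proof}

\subsection{The contraction}
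Let $S\simeq Q$ be the strict transform of $S_0$ in $X$. Its normal bundle is
$$\cO_Q(n-1,1)\otimes\cO_Q(-C_1-\cdots-C_n)=\cO_Q(-1,1-n).$$
It has degree $-1$ on the fibres of the second projection $S\to\p^1$. By the
criterion of Nakano and Fujiki \cite{FN}, there are a compact complex manifold $Z$
and a smooth rational curve $C\subset Z$ such that $X$ is the blow-up of $Z$ along
$C$, with exceptional divisor $S$.

\begin{remark}
The manifold $Z$ is bimeromorphic to $\p^3$, so it is Moishezon. Let $\LL$ be the
class of the affine line. We have $[V]=(1+\LL)(1+\LL+\LL^2)$, and blowing up a
smooth rational curve adds $\LL+\LL^2$. This gives
$$[Z]=1+(n+1)\LL+(n+1)\LL^2+\LL^3.$$
\end{remark}

\subsection{Comparison with twistor spaces}
Consider the conic bundle
$$W=\{xy=p_1\cdots p_n\,w^2\}$$
in the $\p^2$-bundle over $Q$ whose homogeneous coordinates $x$, $y$, $w$ take
values in $\cO_Q(n-1,1)$, $\cO_Q(1,n-1)$ and $\cO_Q$. Its singularities are the
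$n(n-1)$ ordinary double points given by $x=y=p_i=p_j=0$. They lie away from the
two disjoint sections $\{x=w=0\}$ and $\{y=w=0\}$, whose normal bundles are
$\cO_Q(-1,1-n)$ and $\cO_Q(1-n,-1)$.

We call \emph{model of $W$} a manifold obtained by choosing a small resolution at
each double point and contracting each of the two sections along the ruling of
normal degree $-1$. Two models differ by flops of disjoint smooth rational curves
with normal bundle $\cO(-1)^{\oplus2}$.

\begin{lemma}\label{lemm-model}
The threefold $Z$ is a model of $W$.
\end{lemma}

\begin{proof}
Let $\xi=x/w$ be the fibre coordinate on $P\setminus S_\infty$. The projection
$(x:y:w)\mapsto(x:w)$ extends to a morphism $W\to P$, which is the blow-up of the
ideal $(\xi,p_1\cdots p_n)$. Indeed the two charts of this blow-up are
$$\xi\cdot\frac yw=p_1\cdots p_n\qquad\text{and}\qquad \xi=\frac wy\cdot p_1\cdots p_n.$$
The sections $\{x=w=0\}$ and $\{y=w=0\}$ are the strict transforms of $S_0$ and
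$S_\infty$.

Let $Y\to P$ be the successive blow-up of $C_1,\ldots,C_n$. It agrees with $W\to P$
away from the points of $C_i\cap C_j$. Near such a point, with $i<j$, take local
coordinates $(\xi,u,v)$ with $u=p_i$ and $v=p_j$. The ideal is $(\xi,uv)$, and $Y$
is obtained by first blowing up $(\xi,u)$. In the chart $u=\xi u'$ the ideal
becomes $(\xi)$. In the chart $\xi=u\xi'$ it becomes $u\cdot(\xi',v)$, and
$(\xi',v)$ is the ideal of the next centre. We thus obtain a morphism $Y\to W$.
Over the double point $\{\xi\eta=uv\}$ it is given in one chart by
$$(u,\xi',\eta)\mapsto(\xi,\eta,u,v)=(u\xi',\eta,u,\xi'\eta),$$
and it is the blow-up of the Weil divisor $\{\xi=u=0\}$. Hence $Y\to W$ is a small
resolution. Contracting $S_\infty$ in $Y$ gives $X$, and contracting $S$ in $X$
gives $Z$.
\end{proof}

LeBrun \cite{lebrun} associates with $n$ distinct points of hyperbolic $3$-space a
self-dual metric on the connected sum of $n$ copies of $\C\p^2$. Each point
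determines a section $p_j$ of $\cO_Q(1,1)$. For points in general position these
sections satisfy the assumptions of Subsection \ref{sub-X}. We use the following
two results.

\begin{thm}\label{thm-twistor}
Let $n$ be large enough, and let $T$ be the twistor space of the LeBrun metric
associated with $n$ points in general position.

1. \textup{(LeBrun \cite{lebrun})} The threefold $T$ is a model of $W$.

2. \textup{(Campana \cite{campana}, LeBrun--Poon \cite{LP})} There is a deformation
of $T$ having non-Moishezon fibres arbitrarily close to $T$.
\end{thm}

From now on $n$ and $p_1,\ldots,p_n$ are chosen as in this theorem.

\begin{prop}\label{prop-defZ}
There is a deformation $\mathcal Z\to B$ of $Z$ having non-Moishezon fibres
arbitrarily close to $Z$.
\end{prop}

\begin{proof}
Let $\mathcal T\to B$ be the deformation of Theorem \ref{thm-twistor}. By Lemma
\ref{lemm-model}, the threefold $Z$ is the flop of $T$ along finitely many disjoint
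curves $\Gamma\simeq\p^1$ with normal bundle $N=\cO(-1)^{\oplus2}$.

We have $H^0(N)=H^1(N)=0$. By Kodaira's stability theorem \cite{kodaira}, each
$\Gamma$ extends to a submanifold $\p^1\times B$ of $\mathcal T$, after shrinking
$B$. These submanifolds are disjoint. Since $N$ is rigid, we may assume that their
normal bundles are the pull-backs of $N$.

Blow them up. Each exceptional divisor is isomorphic to $\p^1\times\p^1\times B$
with normal bundle $\cO(-1,-1)$. By \cite{FN} it can be contracted along the other
ruling. We obtain a proper submersion $\mathcal Z\to B$ with central fibre $Z$,
and $Z_t$ is bimeromorphic to $T_t$ for all $t$. In particular $Z_t$ is Moishezon if
and only if $T_t$ is.
\end{proof}

\section{Non-existence of full exceptional collections}

\subsection{Proof of the main results}
The following statement is Theorem \ref{main3}. Its case $M=Z$, together with
Proposition \ref{prop-X}, gives Theorem \ref{main1}.

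\begin{thm}\label{thm-stable}
Let $M$ be $Z$, or a manifold obtained from $Z$ by the operations listed in
Theorem \ref{main3}. Then $M$ has no full exceptional collection.
\end{thm}

\begin{proof}
Let $\mathcal Z\to B$ be as in Proposition \ref{prop-defZ}. We claim that, after
shrinking $B$, there is a deformation $\cM\to B$ of $M$ with a surjective
holomorphic map $\cM\to\mathcal Z$ over $B$. This is clear for $M=Z$. We check that
it is preserved by each of the three operations.

For the product with a compact manifold $Y$, take $\cM\times Y$.

Let $Y\subset M$ be a compact submanifold with $H^1(N_{Y/M})=0$. By
\cite{kodaira}, it extends to a submanifold of $\cM$ which is smooth and proper
over a smaller ball. We blow up this submanifold.

Let $F$ be a vector bundle on $M$ with $\Ext^2(F,F)=0$. By Proposition
\ref{prop-extend}, it extends to a perfect complex on $\cM$. The derived fibres of
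this complex at the points of $M_0$ are concentrated in degree $0$. It is therefore
a vector bundle near $M_0$, and we take its projectivisation.

This proves the claim. If $M$ had a full exceptional collection, then $M_t$ would
be Moishezon for all small $t$ by Theorem \ref{thm-obstruction}. So would be its
image $Z_t$, contradicting Proposition \ref{prop-defZ}.
\end{proof}

\subsection{A consequence for projective varieties}
By Theorem \ref{thm-orlov} we have
$$D^b(X)=\langle F_1,F_2,D^b(Z)\rangle,$$
where $(F_1,F_2)$ is an exceptional pair consisting of two line bundles on the
divisor $S$.

\begin{cor}\label{cor-pair}
1. The pair $(F_1,F_2)$ is not contained in any full exceptional collection on
$X$.

2. Let $Y$ be a smooth projective variety with a full exceptional collection
$(G_1,\ldots,G_m)$. Then $X\times Y$ has a full exceptional collection, but none
contains all the objects $F_i\boxtimes G_j$.
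\end{cor}

\begin{proof}
The first statement is the case of the second in which $Y$ is a point. Exterior
products of full exceptional collections on $X$ and $Y$ form one on $X\times Y$.
The variety $X\times Y$ is the blow-up of $Z\times Y$ along $C\times Y$, and the
objects $F_i\boxtimes G_j$ generate the component $D^b(C\times Y)$ of its Orlov
decomposition. Suppose that a full exceptional collection contains them. Mutating
its other members, we may place the $F_i\boxtimes G_j$ first. The remaining objects
then form a full exceptional collection in $D^b(Z\times Y)$, contradicting Theorem
\ref{thm-stable}.
\end{proof}

\begin{remark}
The assumption $H^1(N)=0$ in Theorem \ref{main3} cannot be removed, since $X$
itself is a blow-up of $Z$. The curve $C$ has normal bundle
$\cO(1-n)^{\oplus2}$, and the proof of Theorem \ref{thm-stable} shows that it does
not extend to the family $\mathcal Z$.
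\end{remark}

\begin{remark}
Theorem \ref{main2} cannot by itself give a projective counterexample to
Dubrovin's conjecture. A smooth projective variety $Y$ with $\BQH(Y)$ semisimple
satisfies $H^2(Y,\cO_Y)=0$ by \cite{HMT}. An ample line bundle on $Y$ therefore
extends to every small deformation, and all of these are projective.
\end{remark}

\end{document}
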